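\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dist}{dist}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Sharpness of the Chv\'atal--Thomassen cycle theorem\\ and a metric Robbins theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1978, Chv\'atal and Thomassen proved that every graph has an orientation in which each edge on a cycle of length $k$ lies on a directed cycle of length at most $(k-2)2^{\lfloor (k-1)/2\rfloor}+2$. We show that this exponential bound is exactly best possible for every $k\ge3$. We also show that such a loss occurs only in enormous graphs. For every $L$, every graph of order $n$ with nonnegative edge lengths has an orientation in which any two vertices on a closed trail of length at most $L$ are at directed distance at most $L(\log n)^{O(1)}$. A factor $(\log n)^{1-o(1)}$ is necessary.
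\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple; multigraphs may have parallel edges but no loops. An \emph{orientation} $D$ of a graph $G$ gives a direction to every edge, and $\dist_D(x,y)$ denotes the directed distance from $x$ to $y$. The orientation is \emph{strong} if all these distances are finite. By a theorem of Robbins~\cite{Rob39}, $G$ has a strong orientation exactly when it is \emph{bridgeless}, that is, when it is connected and every edge lies on a cycle.

How much must distances grow when a graph is oriented? Chv\'atal and Thomassen~\cite{CT78} gave three answers. For the radius, they proved the sharp bound $r^2+r$. For the diameter, they proved quadratic upper and lower bounds, and Ai, Chen, Feng, Lei, Lin, Ren, Wang and Zheng~\cite{ACF+26} have recently narrowed the gap to an additive constant. The corresponding problem for graphs of given order and minimum degree was solved, again up to an additive constant, by Ai, Chen and Feng~\cite{ACF26}. All these results control only the largest distance. The remaining answer in~\cite{CT78} is local. Put
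\[
h(k)=(k-2)2^{\lfloor (k-1)/2\rfloor}+2\qquad(k\ge3).
\]

\begin{theorem}[Chv\'atal and Thomassen~\cite{CT78}]\label{thm:CT}
Every graph has an orientation in which, for every $k\ge 3$, each edge on a cycle of length $k$ lies on a directed cycle of length at most $h(k)$.
\end{theorem}

This theorem controls all distances at once. Define the \emph{stretch} of $D$ to be the maximum of $\dist_D(x,y)/\dist_G(x,y)$ over distinct vertices $x,y$. The stretch is at most $s$ if and only if every arc lies on a directed cycle of length at most $s+1$. So a connected graph in which every edge lies on a cycle of length at most $k$ has an orientation of stretch at most $h(k)-1$. Kobayashi, Miyamoto and Tamaki~\cite{KMT10} proved that finding the least stretch of a given graph is NP-hard. To our knowledge, the exponential function in Theorem~\ref{thm:CT} has been neither improved nor shown to be necessary. Our first result shows that not one of its values can be lowered.

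\begin{theorem}\label{thm:sharp}
For every $k\ge3$ there is a connected graph of girth $k$, with every edge on a cycle of length $k$, such that every orientation has an arc which lies on no directed cycle of length less than $h(k)$.
\end{theorem}

Hence the optimal function in Theorem~\ref{thm:CT} is $h$ itself, with values $4,6,14,18,42,50,114,\dots$. In contrast with the radius and the diameter, there is no polynomial bound.

Our second result shows that the loss is nevertheless only polylogarithmic in the order of the graph. It allows nonnegative edge lengths and nonadjacent vertices. Let $\mu(x,y)$ be the least total length of two edge-disjoint $x$--$y$ paths, or equivalently the least length of a closed trail through $x$ and $y$. Every orientation satisfies
\[
\dist_D(x,y)+\dist_D(y,x)\ge\mu(x,y),
\]
because the difference of a directed $x$--$y$ path and a directed $y$--$x$ path is a flow of value two with at most one unit on each edge. Robbins' theorem says that the left-hand side can be made finite whenever the right-hand side is. We prove a metric form of this statement.

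\begin{theorem}\label{thm:metric}
There is an absolute constant $C$ with the following property. For every graph $G$ of order $n\ge2$ with nonnegative edge lengths and every $L\ge0$, some orientation $D$ of $G$ satisfies
\[
\dist_D(x,y)\le CL(\log_2 n)^{40}\qquad\text{whenever }\mu(x,y)\le L .
\]
\end{theorem}

The closest earlier results concern trails through one common vertex. Guttmann-Beck and Hassin~\cite{GH11} proved a bound of this kind with a constant factor for planar graphs. Ai, Chen and Feng~\cite[Lemma~7.1]{ACF26} showed that a union of $m$ closed trails through one vertex, each with at most $L$ edges, can be oriented with diameter $O(L\log(1+m))$. These results apply when $L$ is at least the diameter of the graph being oriented. Theorem~\ref{thm:metric} needs no common vertex, and it applies to every $L$.

The proof is a randomised polynomial-time algorithm. It therefore approximates the least stretch of a graph within a polylogarithmic factor, and it does the same for the longest round trip among prescribed pairs of vertices. Theorem~\ref{thm:metric} also shows that the order of any graph as in Theorem~\ref{thm:sharp} is at least doubly exponential in $k$. For unit lengths, one orientation can serve all values of $L$ at a polynomial cost.

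\begin{corollary}\label{cor:allscales}
There is an absolute constant $C'$ such that every bridgeless graph of order $n$ has a strong orientation $D$ with $\dist_D(x,y)\le C'\mu(x,y)^4(\log_2n)^{120}$ for all distinct vertices $x,y$.
\end{corollary}

Finally, the factor in Theorem~\ref{thm:metric} must be at least of order $\log n/(\log\log n)^3$.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ there is a graph of order at most $n$ and maximum degree at most three, with every edge on a cycle of length $4\lceil(\ln\ln n)^2\rceil$, such that every orientation has an arc which lies on no directed cycle of length less than $\lfloor\ln n/\ln\ln n\rfloor$.
\end{theorem}

So the best exponent of the logarithm in Theorem~\ref{thm:metric} lies between $1$ and $40$. We do not determine it, and we do not know whether $\mu(x,y)^4$ can be replaced by $\mu(x,y)$ in Corollary~\ref{cor:allscales}.

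Here is an outline of the proofs. Theorem~\ref{thm:CT} comes from a greedy algorithm, in which each edge of a cycle can double the cost of going round the cycle in one direction. For Theorem~\ref{thm:sharp} we force every one of these doublings. To pass from $k$ to $k+1$, we insert a new edge into the cycles of the previous example and glue many copies of the result along the new edges. A Ramsey argument finds, in any orientation, a copy in which all new edges point against the cheaper direction. Each of them has to be bypassed through other copies, and this doubles the cheaper cost. The gluing is modelled on Tutte's construction of triangle-free graphs of large chromatic number~\cite{Des54} and on the amalgamation method of Ne\v{s}et\v{r}il and R\"odl~\cite{NR79}.

For Theorem~\ref{thm:metric} we work in the intersection graph of a family of short closed trails. Suppose that each ball of a suitable radius contains at most $N$ trails. In the crowded regions we route all vertices to and from a sparse set of roots, and we join nearby roots by shortest chains of trails. What remains to be oriented is the union of these chains and the uncrowded regions, and it has only about $N^{2/3}$ trails in each ball. After $O(\log\log n)$ rounds the balls contain polylogarithmically many trails, and a local argument finishes the orientation.

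Each proof has one main difficulty. To reach $h(k)$ exactly, we can spend only one edge on each doubling. The glued edges are then not disjoint, so the gluing has to be sparse both globally and around every vertex. In the second proof, each round may lose only a constant factor, although a walk can enter the crowded regions many times. We obtain this by measuring all balls in the intersection graph of the original family. Any two nearby roots are then joined by a chain, and a short walk needs to be rerouted only once.

Section~\ref{sec:stars} contains the Ramsey lemma, and Section~\ref{sec:frames} proves Theorem~\ref{thm:sharp}. Section~\ref{sec:priority} studies orientations defined by an order on trails, and Section~\ref{sec:thinning} uses them to prove Theorem~\ref{thm:metric} and Corollary~\ref{cor:allscales}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Sparse families of star forests}\label{sec:stars}

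A \emph{star forest} is a disjoint union of stars, each with a designated centre and at least one leaf. Let $F$ be a star forest, let $\Gamma$ be a graph, and let $\Phi$ be an indexed family of embeddings of $F$ as a subgraph of $\Gamma$. We measure the overlaps in $\Phi$ by two kinds of auxiliary graph.

The graph $\Gamma_\Phi$ is obtained from $\Gamma$ by adding each $\varphi\in\Phi$ as a new vertex, joined to the centres of $\varphi(F)$. For $v\in V(\Gamma)$, the \emph{link} $\Lambda_v$ is the bipartite graph on the neighbours of $v$ in $\Gamma_\Phi$ in which each neighbour $\varphi\in\Phi$ is joined to the leaves of the star of $\varphi(F)$ centred at $v$.

The following lemma is proved by the deletion method of Erd\H{o}s~\cite{Erd59}.

\begin{lemma}\label{lem:ramsey}
For every star forest $F$ and every integer $g\ge3$, there are a graph $\Gamma$ and a family $\Phi$ of embeddings of $F$ in $\Gamma$ with the following properties.
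\begin{enumerate}[label=\textup{(\roman*)}]
\item Neither $\Gamma_\Phi$ nor any link $\Lambda_v$ has a cycle of length at most $g$.
\item For every orientation of $\Gamma$, some $\varphi(F)$ has all its edges directed away from its centres, and some $\varphi'(F)$ has all its edges directed towards its centres, where $\varphi,\varphi'\in\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f=|V(F)|$ and $K=2^{f+3}$. Let $d$ be large in terms of $f$ and $g$. By a theorem of Erd\H{o}s and Sachs~\cite{ES63}, there is a $d$-regular graph $\Gamma$ of girth greater than $g$. Taking disjoint copies, we may assume that its order $N$ is large in terms of $f$, $g$ and $d$.

Choose $M=KdN$ independent random maps from $F$ to $\Gamma$. In each of them, every centre is sent to a uniformly random vertex, and every leaf to a uniformly random neighbour of the image of its centre, all choices being independent.

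Fix an orientation of $\Gamma$, and call a map \emph{outward} if the image of every edge is directed from the image of its centre to the image of its leaf. The average outdegree is $d/2$. By convexity, a star with $s$ leaves satisfies this condition with probability
\[
\frac1N\sum_{v\in V(\Gamma)}\Bigl(\frac{\deg^+(v)}{d}\Bigr)^s\ge2^{-s}.
\]
The number of outward maps is therefore binomial with mean at least $2^{-f}M=8dN$. By Chernoff's inequality, it is less than $4dN$ with probability at most $e^{-dN}$. There are $2^{dN/2}$ orientations, so with probability at least $3/4$ every orientation has at least $4dN$ outward maps.

Form the auxiliary graphs from the injective maps. A \emph{defect} is a map which is not injective, or a cycle of length at most $g$ in an auxiliary graph. We bound the expected number of defects of each kind.

Two given vertices of $F$ have the same image with probability at most $1/d$. So the expected number of maps which are not injective is at most $Mf^2/d=Kf^2N$.

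A cycle of length $2t$ in $\Lambda_v$ is specified by $t$ neighbours of $v$ in $\Gamma$, by $t$ distinct indices of maps, and by an ordered pair of distinct leaves of one star for each index. A map sends the centre of this star to $v$, and the two leaves to prescribed neighbours of $v$, with probability $1/(Nd^2)$. So the expected number of short cycles in all links is at most
\[
N\sum_{t=1}^{g}\Bigl(\frac{dMf^2}{Nd^2}\Bigr)^t\le g(Kf^2)^gN .
\]

A cycle of length at most $g$ in $\Gamma_\Phi$ contains $t\ge1$ new vertices, and deleting them leaves $t$ paths of $\Gamma$, possibly of length zero. There are at most $Nd^g$ choices for each path, as a sequence of vertices. Each of the $t$ maps must send some ordered pair of distinct centres to two prescribed vertices, which has probability at most $f^2/N^2$. So the expected number of these cycles is at most
\[
\sum_{t=1}^{g}\Bigl(\frac{Nd^gMf^2}{N^2}\Bigr)^t\le g(Kf^2d^{g+1})^g .
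\]

By the choice of $d$ and then of $N$, the three bounds have sum less than $dN$. With probability at least $1/2$ there are thus at most $2dN$ defects. Fix an outcome in which both events occur, delete one map from each defect, and let $\Phi$ consist of the remaining maps. Then (i) holds, and every orientation still has an outward map. Applying this to the reverse orientation gives the other half of (ii).
\end{proof}

\section{Doubling the cost of a cycle}\label{sec:frames}

We begin with a short proof of Theorem~\ref{thm:CT}, since it shows what the construction has to force.

\begin{proof}[Proof of Theorem~\ref{thm:CT}]
We orient the edges in steps. Each oriented edge $e$ receives a number $c(e)\ge3$ such that $e$ lies on a directed closed walk of length at most $c(e)$. A \emph{tour} is a cycle with a direction of traversal. Its \emph{cost} is its length plus the sum of $c(e)-2$ over the oriented edges $e$ which point against it.

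While some cycle has an unoriented edge, choose a tour of least cost $c$ among the tours with an unoriented edge. Direct its unoriented edges along it, and give them the number $c$. Replacing every opposing edge by the rest of its closed walk gives a directed closed walk of length at most $c$ through the new arcs. At the end, orient the bridges arbitrarily.

Fix a cycle $Z$ of length $k$, and let $a+2$ and $b+2$ be the current costs of its two tours. Initially $a=b=k-2$, and neither number ever decreases. When an edge $e$ of $Z$ is oriented, we have $c(e)-2\le\min\{a,b\}$ for the values at the start of that step. So $e$ at most doubles one of $a,b$ and leaves the other unchanged. At most $k-1$ edges of $Z$ were oriented in earlier steps, so one of $a,b$ has been affected by at most $\lfloor(k-1)/2\rfloor$ of them. Hence $c(e)\le h(k)$. A directed closed walk through $e$ contains a directed cycle through $e$.
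\end{proof}

The worst case of this process is described by the symmetric functions
\[
M_1(a,b)=\min\{a,b\},\qquad M_{k+1}(a,b)=M_k\bigl(2\min\{a,b\},\max\{a,b\}\bigr).
\]
For $c\ge0$ we have $M_1(c,c)=M_2(c,c)=c$ and $M_{k+2}(c,c)=M_k(2c,2c)$. Therefore
\begin{equation}\label{eq:M}
M_k(k-2,k-2)+2=h(k).
\end{equation}

The induction needs edges whose weight depends on their direction. In a \emph{marked multigraph}, every edge is either \emph{ordinary} or \emph{special}, and the two ends of each special edge are named its \emph{start} and its \emph{finish}. An orientation may direct a special edge either way. For positive integers $\alpha,\beta$, the \emph{$(\alpha,\beta)$-weight} of an arc is $1$ if it is ordinary, $\alpha$ if it is special and directed from its start to its finish, and $\beta$ otherwise. The weight of a directed path or cycle is the sum of the weights of its arcs.

Fix an integer $g\ge3$. For $k\ge2$, a \emph{$k$-frame} is a marked multigraph with the following properties.
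\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Every edge lies on a cycle with $k$ edges, exactly one of which is special.
\item Every cycle with at most $g$ edges has at least $k$ edges and contains a special edge.
\item For all positive integers $\alpha,\beta$ and every orientation, there is an edge $e$ such that every directed cycle through $e$ with at most $g$ edges has $(\alpha,\beta)$-weight at least
\[
M_k(\alpha+k-3,\ \beta+k-3)+2 .
\]
\end{enumerate}

\begin{lemma}\label{lem:base}
There is a $2$-frame.
\end{lemma}

\begin{proof}
Join two vertices $u,v$ by one ordinary edge, one special edge with start $u$, and one special edge with start $v$. Properties (F1) and (F2) are clear. For (F3), we may assume that the ordinary edge is directed from $u$ to $v$. Let $e$ be a special edge whose weight would be $\min\{\alpha,\beta\}$ if it were directed from $u$ to $v$. If $e$ has this direction, then every directed cycle through $e$ uses the other special edge, and so has weight at least $2\min\{\alpha,\beta\}$. Otherwise every such cycle has weight at least $\max\{\alpha,\beta\}+1$. The smaller of these two numbers is $M_2(\alpha-1,\beta-1)+2$.
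\end{proof}

Now let $H$ be a $k$-frame. Form $H^+$ by subdividing every special edge $xy$, with start $x$, by a new vertex $z$. The edge $zy$ is special with start $z$. The edge $xz$ is ordinary, and we call it a \emph{stub}. The stubs form a star forest $F$, whose centres are the starts of the special edges of $H$.

Apply Lemma~\ref{lem:ramsey} to $F$, with $4g+4$ in place of $g$, to obtain $\Gamma$ and $\Phi$. For every $\varphi\in\Phi$, take a new copy $H_\varphi$ of $H^+$ and identify its copy of $F$ with $\varphi(F)$. Let $H'$ be the union of the multigraphs $H_\varphi$. The vertices and edges of $H'$ which belong to $\Gamma$ are \emph{shared}. All other vertices and edges are \emph{private}, and each of them belongs to exactly one copy. Thus the shared edges are the stubs, and every special edge is private. A private edge may have shared ends.

An \emph{excursion} from $H_\varphi$ is a path in $H'$ whose ends are distinct vertices of $H_\varphi$, and which has no edge and no internal vertex in $H_\varphi$.

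\begin{lemma}\label{lem:excursion}
If an excursion from $H_\varphi$ has at most $g$ edges, then its ends are joined by a stub of $H_\varphi$.
\end{lemma}

\begin{proof}
Let $Q$ be the excursion, with ends $p$ and $q$. A private vertex of $H_\varphi$ is incident only with edges of $H_\varphi$, so $p$ and $q$ lie in $\varphi(F)$.

For $\psi\in\Phi$, let $T_\psi$ be the tree in $\Gamma_\Phi$ formed by $\psi(F)$, the vertex $\psi$, and the edges at $\psi$. Define $\pi(u)=u$ if $u$ is a shared vertex, and $\pi(u)=\psi$ if $u$ is a private vertex of $H_\psi$. We turn $Q$ into a walk $Q^*$ in $\Gamma_\Phi$. Shared edges are kept. A private edge $uw$ of $H_\psi$ is replaced by the path of $T_\psi$ from $\pi(u)$ to $\psi$, followed by the path of $T_\psi$ from $\psi$ to $\pi(w)$. Then $Q^*$ is a $p$--$q$ walk of length at most $4g$ which avoids the vertex $\varphi$.

The union of $Q^*$ and the $p$--$q$ path of $T_\varphi$ has at most $4g+4$ edges, so it is a tree $T$. A walk in a tree visits every vertex of the path between its ends. Hence the $p$--$q$ path of $T_\varphi$ avoids $\varphi$, and so $p$ and $q$ lie in the same star of $\varphi(F)$. Let $v$ be its centre. We are done if $v\in\{p,q\}$, so suppose that $p$ and $q$ are leaves. Then $v$ does not lie on $Q$.

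Every component of $T-v$ contains exactly one neighbour of $v$ in $T$. Use this neighbour, which is a vertex of $\Lambda_v$, as the label of all vertices of the component. Along $Q^*$ the label starts at $p$, ends at $q$, and can change only at a visit to $v$. Since $v\notin V(Q)$, each such visit is internal to the walk replacing a private edge of some $H_\psi$ with $\psi\ne\varphi$. At this visit, $v$ is a centre of $\psi(F)$, and it lies between $\psi$ and a leaf of its star in $\psi(F)$. These two vertices are adjacent in $\Lambda_v$.

The successive labels thus form a $p$--$q$ walk in $\Lambda_v-\varphi$ of length at most $2g$. But $p$ and $q$ are distinct neighbours of $\varphi$ in $\Lambda_v$. So $\Lambda_v$ has a cycle of length at most $2g+2$, a contradiction.
\end{proof}

Let $Z$ be a cycle of $H'$ which has at most $g$ edges and contains a private edge of $H_\varphi$. The vertices of $H_\varphi$ on $Z$ divide $Z$ into edges of $H_\varphi$ and excursions. Replace each excursion by the stub joining its ends. The resulting closed walk repeats no vertex and uses the given private edge exactly once, so it is a cycle $Z_\varphi$ of $H_\varphi$. It has no more edges than $Z$, and all its private edges belong to $Z$. Like every cycle of $H^+$, it is the subdivision of a cycle of $H$. We call this cycle of $H$ the \emph{projection} of $Z$.

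\begin{proposition}\label{prop:step}
The marked multigraph $H'$ is a $(k+1)$-frame.
\end{proposition}

\begin{proof}
The cycles given by (F1) for $H$ become cycles of $H^+$ with $k+1$ edges, exactly one of them special, and they cover all edges of $H^+$. This gives (F1) for $H'$.

Let $Z$ be a cycle of $H'$ with at most $g$ edges. It is not contained in $\Gamma$, so it has a private edge in some $H_\varphi$. By (F2) for $H$, its projection has at least $k$ edges and contains a special edge. Hence $Z_\varphi$ has at least $k+1$ edges and contains a special edge, and the same is true of $Z$. This gives (F2).

For (F3), fix $\alpha$, $\beta$ and an orientation of $H'$. Put
\[
a=\alpha+k-2,\qquad b=\beta+k-2\qquad\text{and}\qquad\rho=\min\{a,b\}+1 .
\]
By Lemma~\ref{lem:excursion}, an excursion with fewer than $g$ edges forms a cycle with a stub. By (F2) for $H'$, the excursion has at least $k$ edges and contains a special edge. If it is directed, its $(\alpha,\beta)$-weight is therefore at least $k-1+\min\{\alpha,\beta\}=\rho$.

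Suppose first that $\alpha\le\beta$. By Lemma~\ref{lem:ramsey}(ii), there is a copy $H_\varphi$ in which every stub $xz$ is directed from the leaf $z$ to the centre $x$. The private edges of $H_\varphi$ define an orientation of $H$: ordinary edges keep their directions, and a special edge $xy$ is directed from $x$ to $y$ exactly when $zy$ is directed from $z$ to $y$. Apply (F3) to this orientation of $H$ with
\[
\alpha'=\alpha+\rho\qquad\text{and}\qquad\beta'=\beta+1 .
\]
Let $e$ be the resulting edge of $H$, and let $e'$ be the corresponding private edge of $H_\varphi$.

Let $Z$ be a directed cycle of $H'$ through $e'$ with at most $g$ edges. Its projection $Z_0$ is a directed cycle of $H$ through $e$ with at most $g$ edges. The arcs of $Z_0$ correspond to edge-disjoint parts of $Z$, whose $(\alpha,\beta)$-weights we now estimate. An ordinary arc of $Z_0$ is also an arc of $Z$. If $Z_0$ traverses a special edge from its start $x$ to its finish $y$, then $Z$ goes from $x$ to $z$ and then uses the arc $zy$. The stub points from $z$ to $x$, so $Z$ reaches $z$ by an excursion, and this part has weight at least $\rho+\alpha=\alpha'$. If $Z_0$ traverses the edge from $y$ to $x$, then $Z$ uses the arc $yz$ and at least one further arc, and this part has weight at least $\beta+1=\beta'$.

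Thus the $(\alpha,\beta)$-weight of $Z$ is at least the $(\alpha',\beta')$-weight of $Z_0$. Since $\alpha'+k-3=2a$ and $\beta'+k-3=b$, it is at least
\[
M_k(2a,b)+2=M_{k+1}(a,b)+2,
\]
as required.

If $\alpha>\beta$, choose instead a copy in which every stub is directed away from its centre, and put $\alpha'=\alpha+1$ and $\beta'=\beta+\rho$. Now the passage from $z$ to $x$ needs an excursion. The same argument gives the bound $M_k(a,2b)+2=M_{k+1}(a,b)+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $g=h(k)\ge k$. Lemma~\ref{lem:base} and Proposition~\ref{prop:step} give a $k$-frame $G$. By (F1) and (F2), every edge of $G$ lies on a cycle of length $k$, and $G$ has girth $k$. In particular, $G$ is simple. For $\alpha=\beta=1$, the weight of a cycle is its length. So (F3) and~\eqref{eq:M} show that every orientation has an arc on no directed cycle of length less than $h(k)$. The components of $G$ can be oriented independently, so one of them has the same property.
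\end{proof}

\section{Priority orientations}\label{sec:priority}

In this section and the next, $G$ is a graph of order $n\ge5$ with nonnegative edge lengths, and $\cT$ is a family of at most $n^2$ closed trails in $G$. Each of them has length at most $L$ and a fixed direction of traversal. We put $\ell=\lceil8\log_2n\rceil$.

For $\cS\subseteq\cT$, let $V(\cS)$ and $E(\cS)$ be the sets of vertices and edges on its trails. Let $I$ be the graph on $\cT$ in which two trails are adjacent if they have a common vertex. Distances between trails are measured in $I$, and $B(T,r)$ is the set of trails at distance at most $r$ from $T$.

A \emph{segment} is a walk which follows one trail of $\cT$ in its direction and repeats no edge. It has length at most $L$, and any two vertices of a trail are joined by a segment. A \emph{$q$-walk} is a concatenation of at most $q$ segments. Once $G$ is oriented, the \emph{backward edges} of a walk are those which it traverses against the orientation.

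A linear order on $\cS\subseteq\cT$ defines the \emph{priority orientation} of $E(\cS)$, in which each edge is directed along the first trail of $\cS$ containing it. Ai, Chen and Feng~\cite[Lemma~7.1]{ACF26} used a uniformly random order for trails through one vertex, and analysed it by counting record minima. The next lemma uses their argument. The new feature is that a whole path of trails shares one random number, so that the logarithm is added to the distance from the roots and does not multiply it.

\begin{lemma}\label{lem:roots}
Let $\cX\subseteq\cU\subseteq\cT$, and suppose that every trail of $\cU$ is within distance $r$ of $\cX$. Then there are a family $\cW$ with $\cU\subseteq\cW\subseteq\cT$ and an orientation of $E(\cW)$ in which every vertex of $V(\cW)$ has a directed $(r+\ell)$-walk to $V(\cX)$ and a directed $(r+\ell)$-walk from $V(\cX)$.
\end{lemma}

\begin{proof}
For each $U\in\cU$, fix a shortest path $P_U$ in $I$ from $U$ to $\cX$. Let $\cW$ be the set of trails on these paths. The \emph{depth} of a trail of $\cW$ is its distance from $\cX$, which is at most $r$.

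Choose independent uniform numbers $\xi_U\in(0,1)$ for $U\in\cU$; we may assume that they are distinct. The \emph{value} of $T\in\cW$ is $\min\{\xi_U:T\in V(P_U)\}$. Trails of equal value lie on one path $P_U$, so their depths differ. Order $\cW$ by increasing value, break ties by increasing depth, and take the priority orientation. Every trail $T$ of positive depth meets an earlier trail, namely its successor on the path $P_U$ which gives $T$ its value.

From a vertex $x\in V(\cW)$ we run the following search. Start on the first trail of $\cW$ through $x$. Follow the current trail until we reach a vertex of an earlier trail, and then change to the first trail through that vertex. Stop as soon as the current trail has depth zero.

The current trail is always the first among all trails of $\cW$ through the visited vertices. Hence the search follows a directed walk. A current trail of positive depth is left within one lap, and each change leads to an earlier trail. So the search ends in $V(\cX)$, and it uses one segment for each change. A change which keeps the value lowers the depth. A change which lowers the value raises the depth by at most one. If there are $j$ changes of the second kind, then there are at most $r+j$ of the first kind, and we obtain an $(r+2j)$-walk.

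To bound $j$, we expose the random numbers during the search. On arriving at a vertex, expose in a fixed order all unknown numbers $\xi_U$ for which some trail of $P_U$ contains that vertex. This determines the next move. When the search stops, expose the remaining numbers. The choice of each exposed variable depends only on those exposed before it, so the numbers appear as an independent uniform sequence.

During the search, the value of the current trail is the least number exposed so far. Thus $j$ is at most the number $R$ of record minima of the sequence. The $i$-th term is a record with probability $1/i$, and these events are independent. Therefore
\[
\mathbb{E}\,2^{R}=\prod_{i=1}^{|\cU|}\Bigl(1+\frac1i\Bigr)\le n^2+1 .
\]
By Markov's inequality, $2j>\ell$ has probability at most $(n^2+1)/n^4$.

The search which follows the trails backwards obeys the same estimate, and its reverse is a directed walk from $V(\cX)$ to $x$. There are at most $2n$ searches in all, and $2n(n^2+1)/n^4<1/2$. So with probability greater than $1/2$ the orientation has the required property.
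\end{proof}

The second lemma treats families with few trails in each ball. Its proof uses the standard ball-growing construction of network decompositions; see Awerbuch~\cite{Awe85} and Linial and Saks~\cite{LS93}.

\begin{lemma}\label{lem:local}
Let $\cS\subseteq\cT$, let $s$ be a positive integer, and suppose that $|\cS\cap B(T,2s^2)|<2^s$ for every $T\in\cT$. Then $E(\cS)$ has an orientation with the following property. If $D$ is any extension of it to $G$, and if all backward edges of a segment from $x$ to $y$ lie in $E(\cS)$, then $\dist_D(x,y)\le2^sL$.
\end{lemma}

\begin{proof}
Put $\cS_0=\cS$. We split $\cS_j$ into clusters of colour $j$ and a remainder $\cS_{j+1}$ by repeating the following step. Choose a trail of $\cS_j$ which has not yet been removed. Let $B_i$ be the ball of radius $i$ around it in the subgraph of $I$ induced by the trails of $\cS_j$ not yet removed. Take the least $i\ge0$ with $|B_{i+1}|\le2|B_i|$. Then $i<s$, since otherwise $|B_s|\ge2^s$. Make $B_i$ a cluster, put $B_{i+1}\setminus B_i$ into $\cS_{j+1}$, and remove $B_{i+1}$.

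No edge of $I$ joins two clusters of the same colour, and two trails of one cluster are at distance at most $2s-2$. The removed sets partition $\cS_j$, each has diameter at most $2s$ in $I$, and at most half of each enters $\cS_{j+1}$. Hence, for all $T$ and $r$,
\[
|\cS_{j+1}\cap B(T,r)|\le\tfrac12|\cS_j\cap B(T,r+2s)| .
\]
It follows that $|\cS_s\cap B(T,0)|\le2^{-s}|\cS\cap B(T,2s^2)|<1$ for every $T$. So $\cS_s$ is empty, and at most $s$ colours are used.

Order $\cS$ by colour, arbitrarily within each colour, and take the priority orientation. Call a path in $I[\cS]$ \emph{descending} if each step leads to an earlier trail. Such a path meets at most one cluster of each colour, so its ends are at distance at most $s(2s-2)+s-1<2s^2$.

Let the given segment follow the trail $T$. Let $\cZ$ be the set of trails reached by descending paths, including paths of length zero, from the trails of $\cS$ which meet $T$. Then $\cZ\subseteq\cS\cap B(T,2s^2)$, so $|\cZ|<2^s$.

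We claim that every edge of a trail $Z\in\cZ$ lies on a directed cycle within $E(\cZ)$, and we use induction along the order. An earlier trail of $\cS$ which meets $Z$ belongs to $\cZ$. So the claim holds for every edge of $Z$ which lies on an earlier trail, and in particular for every backward edge of $Z$. Replacing each backward edge by the rest of its directed cycle gives a directed closed walk through all other edges of $Z$. This proves the claim.

All backward edges of the given segment lie in $E(\cZ)$. By the claim, there is a directed $x$--$y$ walk, and hence a directed $x$--$y$ path, within $E(\cZ\cup\{T\})$. A path uses each edge at most once, so its length is at most $(|\cZ|+1)L\le2^sL$.
\end{proof}

\section{Thinning a family of closed trails}\label{sec:thinning}

The next proposition is one round of the construction. In part (ii), the set $A$ stands for the edges whose directions will be decided by later rounds. The new family $\cS'$ need not be contained in $\cS$.

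\begin{proposition}\label{prop:thin}
Let $r\ge\ell$ be an integer, let $N\ge1$, and let $\cS\subseteq\cT$ satisfy $|\cS\cap B(T,15r)|\le N$ for every $T\in\cT$. Then there are families $\cS',\cW\subseteq\cT$ with $\cS\subseteq\cS'\cup\cW$, and an orientation $D_{\cW}$ of $E(\cW)$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\cS'\cap B(T,r)|\le3rN^{2/3}$ for every $T\in\cT$.
\item Let $E(\cS')\subseteq A\subseteq E(G)$, and let $D$ be an orientation of $G$ which agrees with $D_{\cW}$ on $E(\cW)\setminus A$. For every $r$-walk whose backward edges lie in $A\cup E(\cW)$, there is a $25r$-walk with the same first and last vertices whose backward edges lie in $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $T\in\cS$ \emph{heavy} if $|\cS\cap B(T,2r)|>N^{2/3}$, and \emph{light} otherwise. Similar dichotomies are used in the construction of spanners, for instance by Elkin and Peleg~\cite{EP04}.

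Let $\cX$ be a maximal set of heavy trails at pairwise distance greater than $4r$. Every heavy trail is within distance $4r$ of $\cX$. Lemma~\ref{lem:roots} gives a family $\cW$ containing all heavy trails, and an orientation $D_{\cW}$ in which every vertex of $V(\cW)$ has directed $5r$-walks to and from $V(\cX)$.

For every ordered pair $X,X'\in\cX$ at distance at most $12r$, including $X=X'$, fix a shortest $X$--$X'$ path in $I$ and call it a \emph{connector}. Let $\cS'$ consist of the light trails and all trails on connectors. Then $\cS\subseteq\cS'\cup\cW$.

For (i), fix $T\in\cT$. Any two trails of $B(T,r)$ are at distance at most $2r$, so this ball contains at most $N^{2/3}$ light trails. A connector which meets $B(T,r)$ has both ends in $B(T,13r)$. The balls $B(X,2r)$ with $X\in\cX\cap B(T,13r)$ are pairwise disjoint, lie in $B(T,15r)$, and each contain more than $N^{2/3}$ trails of $\cS$. So there are at most $N^{1/3}$ such trails $X$, and at most $N^{2/3}$ connectors meet $B(T,r)$. Being a shortest path, each connector has at most $2r+1$ trails in this ball. The total is at most $(2r+2)N^{2/3}\le3rN^{2/3}$.

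For (ii), let $Q$ be the given walk. If it avoids $V(\cW)$, we keep it. Otherwise let $u$ and $v$ be its first and last vertices in $V(\cW)$. In $D_{\cW}$, choose a directed $5r$-walk $Q_1$ from $u$ to a vertex $x$ of some $X\in\cX$, and a directed $5r$-walk $Q_3$ from a vertex $x'$ of some $X'\in\cX$ to $v$.

The trails followed by $Q_1$, by the part of $Q$ between $u$ and $v$, and by $Q_3$ join $X$ to $X'$ in $I$. Hence $X$ and $X'$ are at distance at most $11r+1\le12r$, and they have a connector. Following its trails in order gives a $13r$-walk $Q_2$ from $x$ to $x'$ with all its edges in $E(\cS')\subseteq A$.

Replace the part of $Q$ between $u$ and $v$ by $Q_1Q_2Q_3$. The new walk has at most $r+5r+13r+5r+r=25r$ segments. Its parts before $u$ and after $v$ have no edge in $E(\cW)$, so their backward edges lie in $A$. A backward edge of $Q_1$ or $Q_3$ is an edge on which $D$ and $D_{\cW}$ disagree, so it also lies in $A$.
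\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
By adding isolated vertices and adjusting $C$, we may assume that $n$ is large. For each pair of distinct vertices with $\mu(x,y)\le L$, choose a closed trail of length at most $L$ through both, and let $\cT$ be the family of these trails. Put
\[
t=\lceil\log_{3/2}(2\log_2n)\rceil,\qquad r_i=15^{t-i}\ell\qquad\text{and}\qquad N_i=(3r_0)^3n^{2(2/3)^i}\qquad(0\le i\le t).
\]
Since $15<(3/2)^7$ and $25<(3/2)^8$, we have
\begin{equation}\label{eq:sizes}
r_0=O(\log^8n),\qquad 25^t=O(\log^8n)\qquad\text{and}\qquad N_t\le2(3r_0)^3=O(\log^{24}n).
\end{equation}

\emph{The families.} We construct $\cS_0,\dots,\cS_t$ so that $|\cS_i\cap B(T,r_i)|\le N_i$ for every $T\in\cT$. This holds for $\cS_0=\cT$. For $1\le i\le t$, apply Proposition~\ref{prop:thin} to $\cS_{i-1}$ with $r=r_i$ and $N=N_{i-1}$, which is allowed because $15r_i=r_{i-1}$. Call the resulting families $\cS_i$ and $\cW_i$, and the resulting orientation $D_i$. The required bound follows from $3r_iN_{i-1}^{2/3}\le3r_0N_{i-1}^{2/3}=N_i$.

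Let $s$ be the least integer with $2^s>N_t$. By~\eqref{eq:sizes} we have $s=O(\log\log n)$, so $2s^2\le\ell=r_t$ for large $n$. Thus Lemma~\ref{lem:local} applies to $\cS_t$.

\emph{The orientation.} Put $A_t=E(\cS_t)$, and put $A_{i-1}=A_i\cup E(\cW_i)$ for $i=t,\dots,1$. Since $\cS_{i-1}\subseteq\cS_i\cup\cW_i$, we have $E(\cS_i)\subseteq A_i$ for every $i$. Orient $A_t$ by Lemma~\ref{lem:local}, orient each set $A_{i-1}\setminus A_i$ as in $D_i$, and orient all other edges arbitrarily. Call this orientation $D$. It agrees with $D_i$ on $E(\cW_i)\setminus A_i$.

\emph{The routes.} Let $x\ne y$ and $\mu(x,y)\le L$. We show that, for $0\le i\le t$, there is a $25^ir_0$-walk from $x$ to $y$ whose backward edges lie in $A_i$. For $i=0$, a single segment suffices. Given such a walk for $i-1$, use the fact that $r_i$ divides $r_0$ to cut it into at most $25^{i-1}r_0/r_i$ pieces, each of which is an $r_i$-walk. Applying Proposition~\ref{prop:thin}(ii) with $A=A_i$ to each piece gives the walk for $i$.

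For $i=t$, Lemma~\ref{lem:local} applies to every segment of the walk. By~\eqref{eq:sizes},
\[
\dist_D(x,y)\le25^tr_0\cdot2^sL\le25^tr_0\cdot2N_tL=O(L\log^{40}n).\qedhere
\]
\end{proof}

The trails of $\cT$ can be found by minimum-cost flows. The random choice in Lemma~\ref{lem:roots} succeeds with probability greater than $1/2$, and success can be tested by running the searches. All other steps are greedy choices or shortest-path computations. So $D$ can be found in expected polynomial time.

\begin{proof}[Proof of Corollary~\ref{cor:allscales}]
Let $G$ be the graph, and put $p=C(\log_2n)^{40}$, where we may assume that $n\ge3$ and $C\ge2$. For $i\ge0$, put $L_i=p^{2^i-1}$, and let $G_i$ be the spanning subgraph formed by the edges on cycles of length at most $L_i$. Every closed trail of length at most $L_i$ lies in $G_i$. So Theorem~\ref{thm:metric} gives an orientation $D_i$ of $G_i$ with $\dist_{D_i}(x,y)\le p^{2^i}$ whenever $\mu(x,y)\le L_i$. Define $D$ by directing each edge as in $D_i$, where $i$ is least such that the edge belongs to $G_i$.

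We claim that distinct vertices with $\mu(x,y)\le L_i$ satisfy $\dist_D(x,y)\le L_{i+1}$. For $i=0$ there are no such vertices. For $i\ge1$, take a directed $x$--$y$ path in $D_i$ with at most $p^{2^i}$ arcs. An arc $uv$ of this path which is missing from $D$ comes from an edge of $G_{i-1}$. Then $\mu(u,v)\le L_{i-1}$, so $\dist_D(u,v)\le L_i$ by induction. Hence $\dist_D(x,y)\le p^{2^i}L_i=L_{i+1}$.

Given distinct $x,y$, choose $i\ge1$ with $L_{i-1}<\mu(x,y)\le L_i$. Then
\[
\dist_D(x,y)\le L_{i+1}=p^3L_{i-1}^4\le p^3\mu(x,y)^4 .\qedhere
\]
\end{proof}

\section{A nearly logarithmic lower bound}\label{sec:lower}

The graphs of Section~\ref{sec:frames} are too large to give a good bound in terms of the order. We obtain smaller examples by gluing cycles according to a graph of large girth and large chromatic number.

\begin{lemma}\label{lem:colour}
Let $g\ge3$ and $\Delta\ge2$, and let $\Gamma$ be a graph of girth at least $g$, maximum degree at most $\Delta$ and chromatic number greater than $4(1+\log_2g)$. Then there is a graph $G$ of order at most $2\Delta|V(\Gamma)|$ and maximum degree at most three, with every edge on a cycle of length $2\Delta$, such that every orientation of $G$ has an arc on no directed cycle of length less than $g$.
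\end{lemma}

\begin{proof}
For every $v\in V(\Gamma)$, take a cycle $C_v$ of length $2\Delta$ with a reference direction, and assign pairwise disjoint edges of $C_v$ to the edges of $\Gamma$ at $v$. For every $uv\in E(\Gamma)$, identify the two edges assigned to $uv$ so that the reference directions of $C_u$ and $C_v$ are opposite on the resulting \emph{shared} edge. The other edges are \emph{private}. This defines $G$, and its shared edges form a matching. Only the assertion about orientations needs proof. Suppose that some orientation has every arc on a directed cycle of length less than $g$.

Let $Z$ be such a cycle, and let $U$ be the set of vertices $v$ for which $Z$ contains a private edge of $C_v$. Successive private edges of $Z$ belong to cycles indexed by equal or adjacent vertices. So $\Gamma[U]$ is connected, and it is a tree because $|U|<g$. The union of the cycles $C_v$ with $v\in U$ can therefore be drawn as a polygon divided by noncrossing chords into the faces $C_v$, all with clockwise reference direction. Its chords are shared edges.

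Each shared edge of $Z$ meets a private edge of $Z$ and lies on the same cycle $C_v$ as that edge, so $Z$ is contained in this drawing. Since $Z$ uses an outer edge of every bounded face, it encloses all these faces. Thus $Z$ is the boundary of the polygon. In particular, it contains all private edges of $C_v$ for each $v\in U$.

Every $C_v$ has a private edge, so every $v$ belongs to such a set $U$. It follows that all private edges of $C_v$ point the same way round $C_v$. Call this direction the \emph{sense} of $C_v$, and let $\sigma(v)\in\{+,-\}$ record whether it is the reference direction. If $uv\in E(\Gamma)$ and $\sigma(u)=\sigma(v)$, then the shared edge of $C_u$ and $C_v$ points against the sense of exactly one of them. Write $v\to u$ if it points against the sense of $C_v$.

If $v\in U$ and $v\to u$, then this shared edge cannot lie on $Z$. So it is a chord, and $u\in U$. Let $w(v)$ be the number of vertices reachable from $v$ along arrows, including $v$. They all lie in the tree $\Gamma[U]$, and each edge carries at most one arrow. Hence
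\[
w(v)=1+\sum_{u:\,v\to u}w(u)\qquad\text{and}\qquad w(v)<g .
\]

Partition $V(\Gamma)$ into at most $2(1+\log_2g)$ classes according to $\sigma(v)$ and $\lfloor\log_2w(v)\rfloor$. Suppose that a class with $\lfloor\log_2w\rfloor=j$ contains a cycle. A vertex $v$ maximising $w$ on this cycle has arrows to both its neighbours on the cycle. Then $w(v)>2^{j+1}$, which is impossible. So every class induces a forest, and $\Gamma$ can be coloured with at most $4(1+\log_2g)$ colours, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $g=\lfloor\ln n/\ln\ln n\rfloor$, $d=\lceil(\ln\ln n)^2\rceil$ and $N=d^{g+1}$. Following Erd\H{o}s~\cite{Erd59}, take a random graph of order $N$ with edge probability $d/N$. The expected number of cycles of length less than $g$ is at most $d^g=N/d$. The expected number of vertices of degree greater than $2d$ is at most $Ne^{-d/3}$. For $a=\lceil3N\ln d/d\rceil$, the expected number of independent sets of size $a$ is at most
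\[
\Bigl(\frac{eN}{a}\,e^{-d(a-1)/(2N)}\Bigr)^a=o(1).
\]
So for large $n$, some outcome has no independent set of size $a$ and becomes a graph $\Gamma$ of girth at least $g$ and maximum degree at most $2d$ after the deletion of at most $N/2$ vertices. Its chromatic number is at least
\[
\frac{N}{2a}\ge\frac{d}{7\ln d}>4(1+\log_2g).
\]
Apply Lemma~\ref{lem:colour} with $\Delta=2d$. The resulting graph has order at most $4d^{g+2}=n^{o(1)}\le n$.
\end{proof}

\section*{Artificial intelligence use declaration}

This manuscript, including its proofs, was written by Claude, an AI model developed by Anthropic. The proofs have not been machine-checked.

\end{document}
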